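\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{\small\bf Heavy Traffic Limits for the Shortest Remaining Processing Time Queue\\ with Infinite-Variance Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $GI/GI/1$ queue under the shortest remaining processing time policy when the service times have a regularly varying tail of index $\nu\in(1,2)$. The existing heavy traffic limit theorems for this policy require finite variance. We show that the ranked remaining service times converge to an explicit functional of a reflected stable process. The queue length is asymptotically Gaussian, with explicit mean and variance of logarithmic order, and is asymptotically independent of the workload.
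\end{abstract}

\section{Introduction}

The shortest remaining processing time (SRPT) policy has a special place in queueing theory. The server always works on the job closest to completion, preempting if necessary. Schrage \cite{Schrage} showed that this minimizes the number of jobs present at every time and on every sample path, so the SRPT queue length is the benchmark for all other policies. For Poisson arrivals, its steady-state mean goes back to Schrage and Miller \cite{SchrageMiller}, and transforms of the steady state were found by Schassberger \cite{Schassberger}.

The behavior of this benchmark as the load $\rho$ approaches one has been studied in detail when service times have finite variance. Gromoll, Kruk and Puha \cite{GKP} obtained limits under diffusion scaling. Nonstandard scalings were developed in \cite{Puha,JiPuha} for light tails, and by Banerjee, Budhiraja and Puha \cite{BBP} for regularly varying tails of index greater than two. In each case the rescaled queue length converges to a functional of a Brownian motion. For a tail index $\nu\in(1,2)$, the steady-state mean in the $M/G/1$ queue is known to have order $\log(1/(1-\rho))$ \cite{BansalGamarnik,LWZ}. To our knowledge, no distributional limit has been found in this range, either in steady state or at the process level.

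We approach this problem with an idea that Gromoll, Terwilliger and Zwart \cite{GTZ} developed for a tandem queue with identical service times. When $\nu\in(1,2)$, the largest job in a long busy period is comparable to the total workload. They make this precise by a heavy traffic analysis of Boxma's equation \cite{Boxma}
\begin{equation}\label{boxma}
m(x)=\int_0^x e^{-\lambda v(1-m(x))}\,dF(v)
\end{equation}
for the distribution function $m$ of that job, where $\lambda$ is the arrival rate and $F$ the service time distribution. They then feed the result into a recursion that takes maxima and subtracts idle times. The same mechanism is present under SRPT. Let $R_i$ be the largest remaining service time just after the $i$th arrival. Let $I_i$ be the time before the next arrival during which at most one job is present, and let $V_{i+1}$ be the size of the next job. Then
\begin{equation}\label{recursion}
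R_{i+1}=\max\{R_i-I_i,\,V_{i+1}\}.
\end{equation}

Our aim is to determine the heavy traffic limits of the SRPT queue for all $\nu\in(1,2)$ and renewal arrivals. They differ in kind from the finite-variance limits. Individual jobs remain visible in the limit and carry all the work. The steady-state queue length $Q$ concentrates, in the sense that
\[
\frac{Q}{\log(1/(1-\rho))}\to\frac1{\nu(2-\nu)}\qquad\text{in probability,}
\]
and its fluctuations are Gaussian. On the heavy traffic time scale, the fluctuations at different times are asymptotically independent of each other and of the workload.

The main ingredient is a version of \eqref{boxma} with a parameter $z$ that counts jobs larger than $x$; equation \eqref{boxma} is the case $z=0$. As in \cite{GTZ}, we bound the rescaled root and identify its limit points through an equation with a unique solution $\kappa(z)$. An exact formula converts $\kappa$ into the generating function of the queue length. For the process limit we iterate \eqref{recursion} over the ranks of the jobs.

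Several other tools come from earlier work. The integral representation \eqref{integral} is used in \cite{BBP,SGH}, and the comparison with a truncated workload in \cite{GKP,BBP}. Section 3.1 is close in spirit to \cite{Schassberger}, although we derive what we need directly. The optimization problem in Section 4 is Moore's late jobs problem \cite{Moore} with time reversed. A continuous mapping approach to the maximum in the tandem queue appears in \cite{GTZ2}.

We do not treat the boundary indices $\nu=1$ and $\nu=2$. Two of our results, on the generating function and on the time integral of the queue length, are proved for Poisson arrivals only.

The model and the results are stated in Section 2. Section 3 analyzes the extension of \eqref{boxma}. Section 4 proves the central limit theorem, and Section 5 the process limits.

\subsection{Notation}

We write $\bar F=1-F$ and $a\wedge b=\min\{a,b\}$, and $a_n\sim b_n$ means $a_n/b_n\to1$. For a Polish space $S$, the space $\D(S)$ of c\`adl\`ag paths $[0,\infty)\to S$ carries the $J_1$ topology. We put $\Delta w(t)=w(t)-w(t-)$, with $w(0-)=0$. Weak convergence is denoted by $\Rightarrow$. We write $X_n=O_P(a_n)$ if $X_n/a_n$ is tight, and $X_n=o_P(a_n)$ if $X_n/a_n\Rightarrow0$. Positive constants $c,C$ may change from line to line, and $n$ is always taken sufficiently large.

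\section{Model description and main results}

\subsection{Definition of the model}

A single server works at unit rate under SRPT, starting from an empty system. Job $i$ arrives at time $T_i/\lambda$, where $T_i=\tau_1+\dots+\tau_i$, and has size $V_i$. The sequences $\{\tau_i\}$ and $\{V_i\}$ are independent, and each is i.i.d.\ and strictly positive. We assume that the distribution function $F$ of $V_1$ is continuous, and that $\bar F$ is regularly varying with index $-\nu$, where $1<\nu<2$. We also assume that $\E\tau_1=1$ and $\E\tau_1^\alpha<\infty$ for some $\alpha\in(\nu,2)$. The load is $\rho=\lambda\E V_1$.

Let $L_1(t)\ge L_2(t)\ge\cdots$ be the remaining sizes of the jobs present at time $t$, followed by zeros. The queue length $Q(t)$ is the number of nonzero terms, and the workload $W(t)$ is their sum. Let $W_x(t)$ be the sum of the terms that are at most $x$. Considering each job separately gives
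\begin{equation}\label{integral}
Q(t)=\sum_{j}\Big(1\wedge\frac{L_j(t)}a\Big)+\int_0^a\frac{W_x(t)}{x^2}\,dx,\qquad a>0.
\end{equation}
When $\rho<1$, we write $Q(\infty)$ for the queue length at a fixed time in the stationary system. For Poisson arrivals, the formula of \cite{SchrageMiller} for its mean can be written (see \cite{SGH}) as
\begin{equation}\label{mean}
\E Q(\infty)=\int_0^\infty\frac{\E[(V_1\wedge x)^2]}{2x^2\,(1/\lambda-\E[V_1;V_1\le x])}\,dx.
\end{equation}

Put $g(x)=\E[V_1;V_1>x]$ and $h(x)=\E[(V_1\wedge x)^2]$. By Karamata's theorem \cite{BGT}, as $x\to\infty$,
\begin{equation}\label{karamata}
\frac{g(x)}{x\bar F(x)}\to\frac\nu{\nu-1},\qquad
\frac{\E[V_1^2;V_1\le x]}{x^2\bar F(x)}\to\frac\nu{2-\nu},\qquad
\frac{h(x)}{x^2\bar F(x)}\to\frac2{2-\nu}.
\end{equation}
For some constant $C_0$ and all $x>0$ we therefore have
\begin{equation}\label{global}
g(x)\ge x\bar F(x),\qquad x^2\bar F(x)\le h(x)\le C_0x^2\bar F(x).
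\end{equation}

\subsection{Heavy traffic limit theorems}

Consider a sequence of such queues that differ only in their arrival rates $\lambda_n$. The index $n$ is the unit in which work is measured.

\medskip
\noindent{\bf Asymptotic assumptions:} With $\delta_n=1/\lambda_n-\E V_1=(1-\rho_n)/\lambda_n$, we require
\[
\frac{\delta_n}{n\bar F(n)}\to\gamma\in\R.
\]
Write $N=1/\bar F(n)$, and let $b_n=N/\lambda_n$ be the time scale. Also put
\[
g_n(x)=g(x)+\delta_n=1/\lambda_n-\E[V_1;V_1\le x].
\]

The workload does not depend on the policy, and its limit is classical \cite{Whitt}. Let $X$ be the centered stable process with no negative jumps whose L\'evy measure has tail $y^{-\nu}$. Then $n^{-1}\sum_{i\le Nt}(V_i-\E V_1)\Rightarrow X(t)$ in $\D(\R)$. The number of arrivals by time $tb_n$ is $tN+o_P(N^{1/\alpha})$, locally uniformly in $t$, and $N^{1/\alpha}=o(n)$. Continuity of the reflection map gives
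\begin{equation}\label{workload}
\hat W_n:=W^{(n)}(\cdot\,b_n)/n\Rightarrow W^*\qquad\text{in }\D(\R),
\end{equation}
where $W^*$ is the reflection at zero of $X(t)-\gamma t$.

Our first result involves the entire function
\[
\Psi(k)=\frac{\nu k}{\nu-1}+\nu\int_0^1(e^{-ku}-1+ku)\,u^{-\nu-1}\,du.
\]
It vanishes at zero, and $\Psi'\ge\nu/(\nu-1)$ on $[0,\infty)$. So the equation
\begin{equation}\label{kappa}
\Psi(\kappa)=1-z
\end{equation}
has a unique root $\kappa(z)\ge0$ for $z\in[0,1]$, and this root extends analytically to a neighborhood of $z=1$. The number $\kappa(0)\E V_1$ is the constant $\kappa$ of \cite{GTZ} in the case $\gamma=0$.

\begin{thm}\label{thm:pgf}
Suppose that arrivals are Poisson and $\gamma>0$. There is an open disc $\mathcal O\subset\mathbb C$ centered at $1$ such that, for $z\in[0,1]\cup\mathcal O$,
\[
\lim_{n\to\infty}\frac{\log\E\big[z^{Q^{(n)}(\infty)}\big]}{\log(1/(1-\rho_n))}
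=\frac{z\,\Psi'(0)}{\Psi'(\kappa(z))}-1.
\]
On $\mathcal O$ the ratios on the left are analytic and uniformly bounded, where the logarithm is the branch vanishing at $z=1$.
\end{thm}

The proof, in Section 3, writes the numerator as an integral over job sizes $x$ against a measure of total mass $\log(1/(1-\rho_n))$. The integrand is bounded, and is close to the stated limit when $1\ll x\ll n$.

We now return to renewal arrivals and general $\gamma$. Define
\[
c_n=\int_0^n\frac{h(x)}{2x^2g(x)}\,dx,\qquad \mu=\frac{\nu-1}{\nu(2-\nu)},
\]
so that $c_n\sim\mu\log n$ by \eqref{karamata}, and let
\[
\sigma^2=(\nu-1)\left(1+\frac{3(\nu-1)^2}{\nu^2(2-\nu)^2}+\frac{(\nu-1)^3}{\nu^2(3-\nu)}\right).
\]

\begin{thm}\label{thm:clt}
Let $0<t_1<\dots<t_l$, and let $\xi_1,\dots,\xi_l$ be standard normal variables, independent of each other and of $W^*$. Then
\[
\left(\hat W_n,\ \frac{Q^{(n)}(t_1b_n)-c_n}{\sigma\sqrt{\log n}},\dots,\frac{Q^{(n)}(t_lb_n)-c_n}{\sigma\sqrt{\log n}}\right)\Rightarrow(W^*,\xi_1,\dots,\xi_l).
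\]
If $\gamma>0$, then also $(Q^{(n)}(\infty)-c_n)/(\sigma\sqrt{\log n})\Rightarrow\xi_1$.
\end{thm}

When $\gamma>0$ we have $\log(1/(1-\rho_n))\sim(\nu-1)\log n$, which gives the law of large numbers stated in the introduction. The theorem is proved in Section 4, by showing that a change of arrival process alters the queue length by only $O_P(\log\log n)$.

Our last result describes the whole state of the queue. For nonnegative $w\in\D(\R)$ define
\[
\M w(t)=\sup_{0\le s\le t}\Big(\Delta w(s)\wedge\inf_{s\le u\le t}w(u)\Big).
\]
Starting from $U_0^*=W^*$, set
\begin{equation}\label{limitL}
L_j^*=\M U_{j-1}^*,\qquad U_j^*=U_{j-1}^*-L_j^*,\qquad j\ge1.
\end{equation}

\begin{thm}\label{thm:process}
{\rm(i)} Almost surely $\sum_jL_j^*(t)=W^*(t)$ for all $t$, and
\[
\big(L_j^{(n)}(\cdot\,b_n)/n\big)_{j\ge1}\Rightarrow(L_j^*)_{j\ge1}\qquad\text{in }\D(\ell^1).
\]
{\rm(ii)} The limit
\[
Z(t)=\lim_{\eps\downarrow0}\int_0^t\Big(\sum_j\big(1\wedge \eps^{-1}L_j^*(s)\big)-\mu\log\frac1\eps\Big)ds
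\]
exists in probability, locally uniformly in $t$. For Poisson arrivals, jointly with {\rm(i)},
\[
\int_0^\cdot\big(Q^{(n)}(sb_n)-c_n\big)\,ds\Rightarrow Z.
\]
\end{thm}

Because the variables $\xi_i$ are independent, the fluctuations in Theorem \ref{thm:clt} have no limit in $\D(\R)$. Part (ii) says that the centered queue length does converge once it is integrated in time, with no further normalization. Both parts are proved in Section 5.

\section{Large jobs in a busy period}

In this section arrivals are Poisson, $\gamma>0$ and $\lambda=\lambda_n$. We first derive exact equations for the generating function of $Q(\infty)$. We then bound their solution uniformly in $n$ and find its limit.

\subsection{Some exact identities}

Fix $z\in[0,1]$. For $0<v\le x$, let $\E_v$ refer to the queue started with one job of size $v$. Let $B_x$ be the first time at which no job of remaining size at most $x$ is present. We call $[0,B_x)$ an \emph{$x$-period} opened by $v$. Jobs larger than $x$ receive no service during it.

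Let $\phi(x)$ be the nonnegative root of
\begin{equation}\label{marked}
\phi/\lambda-\int_0^x(1-e^{-\phi v})\,dF(v)-(1-z)\bar F(x)=0.
\end{equation}
The root is unique, since the derivative of the left side in $\phi\ge0$ is at least $\delta_n>0$. Denote this derivative at the root by
\[
A(x)=1/\lambda-\int_0^xve^{-v\phi(x)}\,dF(v).
\]
For $z=0$, equation \eqref{marked} is \eqref{boxma} with $\phi=\lambda(1-m)$.

\begin{lem}\label{lem:period}
For $0<v\le x$,
\[
\E_v\big[z^{Q(B_x)}\big]=e^{-v\phi(x)},\qquad
\E_v\big[B_xz^{Q(B_x)}\big]=\frac{ve^{-v\phi(x)}}{\lambda A(x)}.
\]
Moreover, $d\phi(x)=(z-e^{-x\phi(x)})\,dF(x)/A(x)$.
\end{lem}

\begin{proof}
The variable $B_x$ is a busy period with initial work $v$ in the queue fed only by jobs of size at most $x$. By the classical busy period equation, $\E_ve^{-sB_x}=e^{-v\Phi(s)}$, where $\Phi=s+\lambda\int_0^x(1-e^{-\Phi u})\,dF(u)$. Given $B_x$, the number $Q(B_x)$ is Poisson with mean $\lambda\bar F(x)B_x$. Evaluating the transform and its derivative at $s=\lambda(1-z)\bar F(x)$ gives the two expectations.

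Replacing $x$ by $x'>x$ changes the left side of \eqref{marked} by $\int_x^{x'}(e^{-\phi v}-z)\,dF(v)$. Hence $|\phi(x')-\phi(x)|\le(F(x')-F(x))/\delta_n$. The last claim follows by implicit differentiation with respect to the continuous function $F$.
\end{proof}

Define
\[
H_x(v)=\E_v\int_0^{B_x}z^{Q(t)}\,dt,\qquad q(x)=H_x(x),\qquad p(x)=1+\lambda\int_0^xH_x(v)\,dF(v).
\]
These are finite because $H_x(v)\le v/(1-\rho_n)$. As $x\to\infty$, the time $B_x$ increases to the end of the busy period. An idle period has mean $1/\lambda$ and a busy cycle has mean $1/(\lambda(1-\rho_n))$. The renewal reward theorem therefore gives
\begin{equation}\label{cycle}
\E\big[z^{Q(\infty)}\big]=(1-\rho_n)\,p(\infty).
\end{equation}

\begin{prop}\label{prop:system}
With $k(x)=x\phi(x)$,
\begin{equation}\label{system}
p(x)=1+\int_0^x\frac{q(y)}{A(y)}\,dF(y),\qquad
q(x)=z\int_0^xe^{k(y)-k(x)}\,d\big(yp(y)\big).
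\end{equation}
\end{prop}

\begin{proof}
Start with one job of size $v\le x$. At time $B_v$ all jobs present are unserved. The smallest of them, of size $y$ say, opens a $y$-period. When that period ends, the smallest job left opens a period at its own size, and so on until time $B_x$. Call these jobs \emph{openers}.

A job of size $y\in(v,x]$ inserted at time $t$ is an opener exactly when $t<B_y$, where $B_y$ is computed without the inserted job. Its period then starts at $B_y$, and the other $Q(B_y)$ jobs wait throughout. By the strong Markov property, the integral of $z^Q$ over this period has conditional mean $z^{Q(B_y)}q(y)$. The Mecke formula for Poisson processes \cite[Theorem 4.1]{LastPenrose} and Lemma \ref{lem:period} give
\begin{align*}
H_x(v)&=q(v)+\lambda\int_v^x\E_v\big[B_yz^{Q(B_y)}\big]q(y)\,dF(y)\\
&=q(v)+\int_v^xve^{-v\phi(y)}\frac{q(y)}{A(y)}\,dF(y).
\end{align*}
Integrate against $\lambda\,dF(v)$ and use $\int_0^yve^{-v\phi(y)}dF(v)=1/\lambda-A(y)$. This yields the first equation.

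Now start with one tagged job of size $x$. Let $S_u$ be the time at which its remaining size reaches $u$, and let $J_u$ be the number of other jobs then present. These jobs are unserved and larger than $u$. Index the arrivals that find the tagged job in service by its remaining size $u$ and their own size $v$. They form a Poisson process of intensity $\lambda\,du\,dF(v)$. If $v>u$, the arrival waits. If $v<u$, it opens an independent $u$-period, and the jobs left over from that period wait. By the exponential formula, Lemma \ref{lem:period} and \eqref{marked},
\[
\E_x\big[z^{J_u}\big]=\exp\Big(-\int_u^x\phi(y)\,dy\Big).
\]
Adding the time the tagged job spends in service to the time it spends interrupted, we obtain
\[
\E_x\int_0^{S_0}z^{Q(t)}\,dt=z\int_0^x\E_x\big[z^{J_u}\big]\,p(u)\,du.
\]

The interval $[S_0,B_x)$ splits into the periods of openers as before. An inserted job of size $u\le x$ is an opener exactly when it arrives during the $u$-period that the tagged job opens at time $S_u$. That period is independent of $J_u$. A second use of the Mecke formula gives
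\[
q(x)=\int_0^xe^{-\int_u^x\phi(y)dy}\Big(zp(u)\,du+ue^{-k(u)}\frac{q(u)}{A(u)}\,dF(u)\Big).
\]
Thus $dq=(zp-\phi q)\,dx+xe^{-k}q\,dF/A$. By Lemma \ref{lem:period}, $dk=\phi\,dx+x(z-e^{-k})\,dF/A$. Therefore
\begin{equation}\label{differential}
d(e^kq)=ze^k\big(p\,dx+xq\,dF/A\big)=ze^k\,d(xp).
\end{equation}
Since $q(0+)=0$, this is the second equation.
\end{proof}

\subsection{Uniform bounds and limit points}

In terms of $k=x\phi$, equation \eqref{marked} reads
\begin{equation}\label{keq}
k+R_x(k)=(1-z)\frac{x\bar F(x)}{g_n(x)},
\end{equation}
where
\[
R_x(k)=\frac{x}{g_n(x)}\int_0^x\Big(e^{-kv/x}-1+\frac{kv}x\Big)dF(v).
\]
Put $\omega(x)=g_n(x)/A(x)=1/(1+R_x'(k(x)))$. We call a sequence $x_n$ \emph{intermediate} if $x_n\to\infty$ and $x_n/n\to0$. Let $\mathcal O=\{|z-1|<\eps_0\}$, where $\eps_0>0$ is sufficiently small and depends only on $F$.

\begin{lem}\label{lem:k}
For $z\in[0,1]$ we have $0\le k\le1-z$ and $0<\omega\le1$. Both functions extend analytically to $z\in\mathcal O$, where they are continuous in $x$ and satisfy $|k|\le2\eps_0$ and $|\omega-1|\le C\eps_0$, uniformly in $x$ and $n$. For $z\in[0,1]\cup\mathcal O$ and every intermediate sequence,
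\[
k(x_n)\to\kappa(z),\qquad \omega(x_n)\to\Psi'(0)/\Psi'(\kappa(z)).
\]
\end{lem}

\begin{proof}
By \eqref{global}, $x\bar F(x)/g_n(x)\le1$. Since $R_x$ and $R_x'$ are nonnegative on $[0,\infty)$, the first claim follows. For complex $|k|\le1$, \eqref{global} also gives
\[
|R_x'(k)|\le\frac{3|k|\,h(x)}{xg_n(x)}\le3C_0|k|.
\]
So for $z\in\mathcal O$ the map $k\mapsto(1-z)x\bar F(x)/g_n(x)-R_x(k)$ sends the disc $|k|\le2\eps_0$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is analytic in $z$, continuous in $x$, and tends to zero as $x\downarrow0$. It agrees with the nonnegative root when $1-\eps_0<z\le1$. The bound on $\omega$ follows from that on $R_x'$.

Along an intermediate sequence, regular variation gives $\delta_n/(x_n\bar F(x_n))\to0$. By \eqref{karamata}, $g_n(x_n)/(x_n\bar F(x_n))\to\Psi'(0)$. Also by \eqref{karamata}, the measures $u^2F(x_n\,du)/\bar F(x_n)$ on $[0,1]$ converge weakly to $\nu u^{1-\nu}du$. Hence $k+R_{x_n}(k)\to\Psi(k)/\Psi'(0)$ locally uniformly on $\mathbb C$, and the derivatives converge too.

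Every limit point of the bounded sequence $k(x_n)$ therefore solves \eqref{kappa}. That equation has only one root in $[0,\infty)$. For $z\in\mathcal O$ it has only one root in $|k|\le2\eps_0$, because the Lipschitz bound passes to the limit. Both limits follow.
\end{proof}

For $z\in\mathcal O$, set $A=g_n/\omega$ and define $p,q$ by \eqref{system}. In the form \eqref{differential}, this is a linear system for $(p,e^kq)$ with locally bounded coefficients, driven by the continuous measure $dx+dF$. Picard iteration gives a unique solution, which is analytic in $z$. Put
\[
r(x)=\frac{q(x)}{xp(x)},\qquad \beta_n(dx)=\frac{x\,dF(x)}{g_n(x)}=-d\log g_n(x).
\]

\begin{lem}\label{lem:r}
For $z\in[0,1]\cup\mathcal O$, the function $p$ has no zeros, $|r\omega|\le3$, and
\begin{equation}\label{logp}
p(x)=\exp\int_0^xr\omega\,d\beta_n.
\end{equation}
Moreover, $r(x_n)\to z$ along every intermediate sequence.
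\end{lem}

\begin{proof}
As long as $p\ne0$, equations \eqref{system} give $dp=p\,r\omega\,d\beta_n$ and
\begin{equation}\label{rminus}
r(x)-z=\frac z{xp(x)}\int_0^x\big(e^{k(y)-k(x)}-1\big)\,d\big(yp(y)\big).
\end{equation}
We claim that
\begin{equation}\label{variation}
|p|\text{ is nondecreasing}\qquad\text{and}\qquad|d(yp(y))|\le2\,d|yp(y)|.
\end{equation}
For $z\in[0,1]$ this holds because $p$ is positive and nondecreasing. In that case $0\le r\omega\le e$, by \eqref{system} and Lemma \ref{lem:k}.

Let $z\in\mathcal O$. As $x\downarrow0$ we have $p\to1$, $r\to z$ and $\omega\to1$. Suppose that $p\neq0$ and $|r\omega-1|\le1/2$ on $(0,x]$. Then $\operatorname{Re}(r\omega)\ge|r\omega|/2$ there. Since
\[
d(yp)=yp\,\big(dy/y+r\omega\,d\beta_n\big),
\]
\eqref{variation} holds on $(0,x]$. Now \eqref{rminus} gives $|r(x)-z|\le2|z|(e^{4\eps_0}-1)$. If $\eps_0$ is small, it follows that $|r(x)\omega(x)-1|\le1/4$, while $|p(x)|\ge1$. By continuity, the supposition holds for every $x$. This proves \eqref{variation}, the bound on $r\omega$, and \eqref{logp}.

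Finally, split the integral in \eqref{rminus} at $ax$, where $0<a<1$. By \eqref{variation} and the boundedness of $k$,
\[
|r(x)-z|\le Ca+C\sup_{ax\le y\le x}|k(y)-k(x)|.
\]
Along an intermediate sequence the supremum tends to zero, by Lemma \ref{lem:k}. Now let $a\downarrow0$.
\end{proof}

\subsection{The limiting generating function}

\begin{proof}[Proof of Theorem \ref{thm:pgf}]
The total mass of $\beta_n$ is $\log(g_n(0)/\delta_n)=\log(1/(1-\rho_n))$. By \eqref{cycle} and \eqref{logp},
\begin{equation}\label{pgf}
\E\big[z^{Q(\infty)}\big]=\exp\int_0^\infty(r\omega-1)\,d\beta_n,\qquad z\in[0,1].
\end{equation}
The exponent is analytic on $\mathcal O$. It vanishes at $z=1$, where $r=\omega=1$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at its radius of convergence. Hence the left side has radius at least $1+\eps_0$, and \eqref{pgf} holds on $\mathcal O$.

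The integrand in \eqref{pgf} is bounded by $4$. For fixed $a>1$,
\[
\beta_n([0,a])+\beta_n([n/a,\infty))=\log\frac{g_n(0)}{g_n(a)}+\log\frac{g_n(n/a)}{\delta_n}=O(1).
\]
Since Lemmas \ref{lem:k} and \ref{lem:r} apply to every intermediate sequence,
\[
\lim_{a\to\infty}\limsup_{n\to\infty}\sup_{a\le x\le n/a}\left|r(x)\omega(x)-\frac{z\Psi'(0)}{\Psi'(\kappa(z))}\right|=0.
\]
Dividing the exponent in \eqref{pgf} by the total mass of $\beta_n$ completes the proof.
\end{proof}

The next step is an instance of an argument of Bryc \cite{Bryc}.

\begin{coro}\label{cor:clt}
For Poisson arrivals and $\gamma>0$,
\[
\frac{Q^{(n)}(\infty)-\E Q^{(n)}(\infty)}{\sigma\sqrt{\log n}}\Rightarrow\xi_1.
\]
\end{coro}

\begin{proof}
Let $G(z)=\Psi'(0)/\Psi'(\kappa(z))$. The functions $\Lambda_n(\theta)=\log\E e^{\theta Q^{(n)}(\infty)}/\log n$ are analytic and uniformly bounded near $\theta=0$. They converge to $(\nu-1)(e^\theta G(e^\theta)-1)$. By Cauchy's estimates and Vitali's theorem, the third derivatives are uniformly bounded near zero, and
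\[
\Lambda_n''(0)\to(\nu-1)\big(1+3G'(1)+G''(1)\big).
\]
We have $\kappa'=-1/\Psi'(\kappa)$, $\Psi''(0)=\nu/(2-\nu)$ and $\Psi'''(0)=-\nu/(3-\nu)$. Hence
\[
G'(1)=\frac{(\nu-1)^2}{\nu(2-\nu)},\qquad G''(1)=3G'(1)^2+\frac{(\nu-1)^3}{\nu^2(3-\nu)},
\]
so that $\Lambda_n''(0)\to\sigma^2$. Taylor expansion at $\theta=iu/(\sigma\sqrt{\log n})$ shows that the characteristic functions of the normalized variables converge to $e^{-u^2/2}$.
\end{proof}

\section{Convergence of the finite-dimensional distributions}

We first write the queue length as the value of an optimization problem, which allows us to compare different systems. For nonnegative sequences $v=(v_i)$ and $d=(d_i)$, and for $m\le\infty$, let
\[
K_m(v,d)=\min\Big\{|D|:\ \sum_{i\le j,\ i\notin D}v_i\le d_j\ \text{ for all integers }j\le m\Big\},
\]
where $D$ ranges over sets of indices. A set satisfying these constraints is called \emph{feasible}.

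\begin{prop}\label{prop:deletion}
List the $m$ jobs that have arrived by time $t$ from newest to oldest, and let $v_i$ and $d_i$ be their original sizes and their ages. Then $Q(t)=K_m(v,d)$. The same holds in the stationary system, with $m=\infty$.
\end{prop}

\begin{proof}
The jobs outside $D$, on their own, produce the workload $\max_j(\sum_{i\le j,i\notin D}v_i-d_j)^+$ at time $t$. So some schedule completes them all by time $t$ exactly when $D$ is feasible. Thus $K_m$ is the least queue length at time $t$ over all schedules, and SRPT attains it \cite{Schrage}.

In the stationary system, let $m_0$ be the number of arrivals so far in the current busy period. The system was empty just before that period, so the constraints with $j>m_0$ follow from the one with $j=m_0$. If the server is idle, both sides are zero.
\end{proof}

Fix $\eta\in(0,1]$ so small that $(|\gamma|+2)n\bar F(n)\le g(\eta n)/2$ for large $n$. Then
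\begin{equation}\label{eta}
g_n(x)\ge g(x)/2,\qquad x\le\eta n.
\end{equation}
For such $x$ put $w_n(x)=h(x)/(2g_n(x))$. Write $V=(V_i)$, and let $V'$ be the sequence with terms $V_i1_{\{V_i\le\eta n\}}$.

\begin{lem}\label{lem:mean}
For $0<\eps\le\eta$,
\begin{equation}\label{centering}
\limsup_{n\to\infty}\left|\int_0^{\eps n}\frac{w_n(x)}{x^2}\,dx-c_n+\mu\log\frac1\eps\right|\le C\eps^{\nu-1}.
\end{equation}
With Poisson arrivals, the queue that turns away jobs larger than $\eta n$ has steady-state mean queue length $c_n+O(1)$. If $\gamma>0$, so does the original queue.
\end{lem}

\begin{proof}
By \eqref{eta}, replacing $g_n$ by $g$ changes the integral by at most
\[
|\delta_n|\int_0^{\eps n}\frac{h(x)}{x^2g(x)^2}\,dx.
\]
The integrand is locally bounded and regularly varying with index $\nu-2>-1$. By Karamata's theorem, this expression is eventually at most $C|\delta_n|/g(\eps n)$, whose limit is at most $C\eps^{\nu-1}$. Also $\int_{\eps n}^nh/(2x^2g)\,dx\to\mu\log(1/\eps)$ by \eqref{karamata}. This proves \eqref{centering}.

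Now use \eqref{mean}, and put $a=\eta n$. Turning away the large jobs lowers the integral over $(0,a]$ by at most $a\bar F(a)/g(a)\le1$. The integral over $(a,\infty)$ is then at most $h(a)/(ag(a))=O(1)$. For the original queue with $\gamma>0$, the integral over $(a,\infty)$ is at most $C\delta_n^{-1}\int_a^\infty\bar F(x)\,dx=O(1)$.
\end{proof}

Call a random nonnegative sequence $d$, depending on $n$, \emph{regular} if
\[
\sup_{j\ge1}j^{-1/\alpha}|d_j-j/\lambda_n|=O_P(1).
\]
An example is $d^0=(j/\lambda_n)_{j\ge1}$. We will use the Marcinkiewicz--Zygmund law: if centered i.i.d.\ variables have a finite moment of order $a\in(1,2)$, then the sum of the first $j$ of them is almost surely $o(j^{1/a})$.

\begin{lem}\label{lem:regular}
The ages in the stationary system are regular. So are the ages at time $tb_n$ for fixed $t>0$, if they are continued beyond the oldest job in steps of $1/\lambda_n$.
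\end{lem}

\begin{proof}
The variable $\Xi=\sup_jj^{-1/\alpha}|T_j-j|$ is finite. The stationary ages are distributed as $(\tau^*+T_{j-1})/\lambda_n$, where $T_0=0$ and $\tau^*$ has the equilibrium distribution. This gives the first claim.

At time $tb_n$, let $m$ be the number of arrivals so far. Then
\[
\lambda_nd_j=(tN-T_m)+(T_m-T_{m-j+1}),\qquad j\le m,
\]
and $tN-T_m$ is tight by renewal theory. Sum over the possible values $i$ of $m$, and reverse the order of $\tau_1,\dots,\tau_i$. This gives
\begin{multline*}
\PP\Big\{tN-T_m\le a,\ \max_{j\le m}j^{-1/\alpha}|T_m-T_{m-j}-j|>u\Big\}\\
\le\E\big[\#\{i:T_i\in[tN-a,tN]\};\ \Xi>u\big].
\end{multline*}
For fixed $a$, the count has a second moment that is bounded in $n$. So the right side tends to zero as $u\to\infty$, uniformly in $n$.
\end{proof}

The next two lemmas show that $K$ depends only weakly on the horizon and on the ages.

\begin{lem}\label{lem:horizon}
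Let $d$ be regular, let $0<s<t\le\infty$, and let $v$ be $V$ or $V'$. If $v=V$ and $t=\infty$, assume $\gamma>0$. Then
\[
0\le K_{tN}(v,d)-K_{sN}(v,d)=O_P(1).
\]
\end{lem}

\begin{proof}
We first check that $S=\sup_{j\le tN}(\sum_{i\le j}v_i-d_j)$ is $O_P(n)$. Fix $a\in(1,\nu)$, and split $v_i$ according to whether it exceeds $n$. Apply Doob's inequality, using the variance for the small part and the von Bahr--Esseen inequality of order $a$ for the large part. Since $\E[V_1^a;V_1>n]\le Cn^a/N$, this gives
\[
\E\max_{j\le m}\Big|\sum_{i\le j}(v_i-\E v_1)\Big|\le Cn(m/N)^{1/a},\qquad m\ge N.
\]
By regularity, $|d_j-j/\lambda_n|\le o_P(n)(1+j/N)$ uniformly in $j$. Also $\E v_1-1/\lambda_n\le Cn/N$. This settles the case $t<\infty$.

Whenever $t=\infty$ is allowed, we have $\E v_1-1/\lambda_n\le-cn/N$. Apply Markov's inequality to $j\le N$ and to each block $2^iN<j\le2^{i+1}N$. Then
\[
\limsup_n\PP\{S>un\}\le C\sum_{i\ge0}\frac{2^{i/a}}{u+2^i}\qquad(u\geq1),
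\]
which tends to zero as $u\to\infty$.

Now let $I=\{i\le sN:\eps n<V_i\le\eta n\}$. Its cardinality converges in law to a Poisson variable of mean $s(\eps^{-\nu}-\eta^{-\nu})$. As $\nu>1$, the event $\eps n|I|\ge S$ has probability close to one when $\eps$ is small and $n$ is large. On this event, adding $I$ to a feasible set for horizon $sN$ gives a feasible set for horizon $tN$.
\end{proof}

\begin{lem}\label{lem:ages}
If $d$ and $d'$ are regular and $s>0$, then
\[
K_{sN}(V,d')-K_{sN}(V,d)=O_P(\log\log n).
\]
\end{lem}

\begin{proof}
Choose $\theta\in(1/\alpha,1/\nu)$. Then $1-(\nu-1)\theta>1/\nu$, so there are $\zeta>1/\nu$ and $\chi>1$ with
\[
\chi/\alpha<\theta,\qquad\chi\zeta<1-(\nu-1)\theta.
\]
Let $I_m=\{i\le m:V_i>m^\theta\}$. Its cardinality is binomial with mean $m^{1-\nu\theta+o(1)}$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely
\[
\sum_{i\in I_m}V_i\ge m^{1-(\nu-1)\theta-o(1)}.
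\]
On the other hand, $\sum_{i\le j}(V_i-\E V_1)=o(j^\zeta)$ almost surely. Since $n=N^{1/\nu+o(1)}$, we also have $|\delta_n|j\le Cj^\zeta$ for $j\le sN$.

Given $\eps>0$, there is therefore an integer $m_0$ with the following property. For large $n$, with probability at least $1-\eps$,
\begin{equation}\label{good}
|d_j-d_j'|\le m^\theta\qquad\text{and}\qquad\sum_{i\le j}V_i-d_j'\le\sum_{i\in I_m}V_i
\end{equation}
whenever $m_0\le m\le j\le m^\chi\wedge sN$. Take $m_0$ large, and define $m_{a+1}=\lfloor m_a^\chi\rfloor$ for $a\ge0$. Only $O(\log\log n)$ of these numbers are at most $sN$.

Let $D$ be an optimal set for $d$. Enlarge it by $\{1,\dots,m_0\}$ and, for each $m_a\le sN$, by one element of $I_{m_a}\setminus D$ if there is one. We claim that under \eqref{good} the new set is feasible for $d'$. This is clear for the constraints with $j\le m_0$, so let $m_a\le j\le m_{a+1}\wedge sN$. If $I_{m_a}\setminus D$ is nonempty, the sum in the $j$th constraint is now at most $d_j-m_a^\theta\le d_j'$. Otherwise $I_{m_a}\subset D$, and the second inequality in \eqref{good} gives the constraint.

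Hence $K_{sN}(V,d')\le K_{sN}(V,d)+m_0+O(\log\log n)$ on this event. Exchanging $d$ and $d'$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:Kclt}
For every regular $d$ and $s>0$,
\[
\frac{K_{sN}(V,d)-c_n}{\sigma\sqrt{\log n}}\Rightarrow\xi_1.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:ages} we may take $d=\Pi/\lambda_n$, where $\Pi$ lists the points of a unit rate Poisson process independent of $V$. Define $\lambda_n'\le\lambda_n$ by
\[
1/\lambda_n'=\E V_1+(|\gamma|+1)n\bar F(n),
\]
and put $d'=\Pi/\lambda_n'$. By the choice of $\eta$, Lemmas \ref{lem:mean} and \ref{lem:horizon} apply to the rates $\lambda_n'$ as well. Write $\approx$ for equality up to $O_P(1)$.

For either sequence of ages, replacing $V$ by $V'$ changes $K_{sN}$ by at most $\#\{i\le sN:V_i>\eta n\}=O_P(1)$. So Lemma \ref{lem:horizon} gives
\[
K_{sN}(V,d)\approx K_\infty(V',d),\qquad K_\infty(V',d')\approx K_{sN}(V,d')\approx K_\infty(V,d').
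\]
The difference $K_\infty(V',d)-K_\infty(V',d')$ is nonnegative because $d\le d'$. Its mean is bounded, by Proposition \ref{prop:deletion} and Lemma \ref{lem:mean}. Hence $K_{sN}(V,d)\approx K_\infty(V,d')$. The last variable is the steady-state queue length for Poisson arrivals of rate $\lambda_n'$. Corollary \ref{cor:clt} and Lemma \ref{lem:mean} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The steady-state assertion follows from Propositions \ref{prop:deletion} and \ref{prop:Kclt} together with Lemmas \ref{lem:regular} and \ref{lem:horizon}.

For the first assertion, let $V^i$ list the job sizes backward from time $t_ib_n$, continued by independent copies. It has the law of $V$. Fix $s<t_1$. With probability tending to one, the number of arrivals by time $t_ib_n$ lies between $sN$ and $2t_iN$. Proposition \ref{prop:deletion} and Lemmas \ref{lem:regular}--\ref{lem:ages} give
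\[
Q^{(n)}(t_ib_n)=K_{sN}(V^i,d^0)+O_P(\log\log n).
\]
So each marginal converges, by Proposition \ref{prop:Kclt}. By a diagonal argument there are $s_n\downarrow0$ such that
\[
Q^{(n)}(t_ib_n)=K_{s_nN}(V^i,d^0)+o_P(\sqrt{\log n}),\qquad i=1,\dots,l.
\]

The variable $K_{s_nN}(V^i,d^0)$ depends only on the sizes in one block of $\lfloor s_nN\rfloor$ jobs. With probability tending to one, the arrival times make these $l$ blocks disjoint. Replace the sizes in the blocks by independent copies, and let $\tilde W_n$ be the resulting scaled workload. Given such arrival times, the $l$ variables and $\tilde W_n$ are independent, and the laws of the $l$ variables do not depend on the arrival times.

By the stable functional limit theorem, the centered partial sums within a block are uniformly $o_P(n)$. The reflection map is Lipschitz, so $\tilde W_n-\hat W_n\to0$ uniformly in probability. The joint convergence now follows from \eqref{workload}.
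\end{proof}

\section{Process level convergence}

We begin by showing that the SRPT state is a continuous function of the workload path. Put $U_j=\sum_{i>j}L_i$, so that $U_0=W$.

\begin{lem}\label{lem:hierarchy}
For every $j\ge1$ we have $L_j=\M U_{j-1}$.
\end{lem}

\begin{proof}
Between arrivals only the last nonzero term of $(L_i)$ decreases. So $L_j$ decreases only when it equals $U_{j-1}$. If $(s,t]$ contains no arrival, it follows that
\[
L_j(t)=L_j(s)\wedge U_{j-1}(t).
\]
Suppose that a job of size $v$ arrives at time $t$. The collection of jobs of rank at least $j$ gains one member, of size $v\wedge L_{j-1}(t-)$, where $L_0=\infty$. This size equals $\Delta U_{j-1}(t)$, and therefore
\[
L_j(t)=\max\{L_j(t-),\Delta U_{j-1}(t)\}.
\]
These two relations extend \eqref{recursion} to rank $j$. The path $U_{j-1}$ is continuous and nonincreasing between arrivals, and its jumps are upward. From the definition of $\M$, the path $\M U_{j-1}$ satisfies the same two relations. Both paths start at zero, so they agree by induction over the arrivals.
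\end{proof}

\begin{lem}\label{lem:continuous}
The map $\M$ preserves nonnegative c\`adl\`ag paths, and $\M w\le w$. For each $j$, the recursion \eqref{limitL} defines a $J_1$-continuous map from $U_0^*$ to $(L_1^*,\dots,L_j^*,U_j^*)\in\D(\R^{j+1})$. This map commutes with scaling of time and space.
\end{lem}

\begin{proof}
The definition gives $0\le\M w\le w$, and shows that $\M$ is $2$-Lipschitz for the uniform norm on each interval $[0,t]$. It maps c\`adl\`ag step functions to c\`adl\`ag step functions, so by uniform approximation it preserves c\`adl\`ag paths. It also commutes with positive scalar multiples and with increasing homeomorphisms of the time axis. Hence any time changes that exhibit $J_1$ convergence of the input do so for all the outputs at once.
\end{proof}

To control the small jobs, let $Y_x$ be the workload of a queue fed only by the jobs of size at most $x$. As in \cite{GKP,BBP},
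\begin{equation}\label{comparison}
W_x(t)\le x+Y_x(t).
\end{equation}
To see this, note that a larger job can reach remaining size $x$ only at a time $u$ with $W_x(u-)=0$. Suppose that $W_x(t)>0$, and let $s\le t$ be the last time with $W_x(s-)=0$. On $[s,t]$, the process $W_x$ receives the arrivals of size at most $x$ and at most one further amount $x$. It decreases at unit rate throughout, which gives \eqref{comparison}.

\begin{proof}[Proof of Theorem \ref{thm:process}(i)]
By \eqref{workload} and Lemmas \ref{lem:hierarchy} and \ref{lem:continuous}, the scaled versions of $(L_1,\dots,L_j,U_j)$ converge to $(L_1^*,\dots,L_j^*,U_j^*)$ for each $j$. We show that for every $t$, almost surely,
\begin{equation}\label{nodust}
\sup_{s\le t}U_j^*(s)\to0\qquad\text{as }j\to\infty.
\end{equation}
The law of the limit does not depend on the arrival distribution, so we may use Poisson arrivals for this.

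Let $x=\eps n$ with $\eps\le\eta$. By \eqref{eta}, the net input of $Y_x$ has negative drift. Hence $\sup_{s\le tb_n}Y_x(s)$ is at most twice the maximal modulus of the compensated input. Doob's inequality and \eqref{karamata} give
\[
\limsup_n n^{-2}\,\E\sup_{s\le tb_n}Y_x(s)^2\le Ct\eps^{2-\nu}.
\]
If $W(s)\le jx$, then $L_{j+1}(s)\le x$, and so $U_j(s)\le W_x(s)\le x+Y_x(s)$. Let $n\to\infty$, then $j\to\infty$, and then $\eps\downarrow0$. This proves \eqref{nodust} in probability, and almost sure convergence follows by monotonicity.

Thus $\sum_jL_j^*=W^*$, and $(L_j^*)$ has paths in $\D(\ell^1)$. For general arrivals, discarding the coordinates beyond the $j$th causes an $\ell^1$ error of $U_j(\cdot\,b_n)/n$, which converges in law to $U_j^*$. By \eqref{nodust}, this error vanishes locally uniformly in probability as $n\to\infty$ and then $j\to\infty$. The approximation theorem for weak convergence \cite[Theorem 3.2]{Billingsley} completes the proof.
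\end{proof}

For part (ii) we show that the small jobs average out over time. Put
\[
\Theta_x(t)=\int_0^t\big(W_x(sb_n)-w_n(x)\big)\,ds.
\]

\begin{lem}\label{lem:average}
Suppose that arrivals are Poisson. For each $t>0$ there is a constant $C$ such that, for $0<\eps\le\eta$,
\[
\limsup_{n\to\infty}\int_0^{\eps n}\E\sup_{s\le t}|\Theta_x(s)|\,\frac{dx}{x^2}\le C\eps^{1/4}.
\]
\end{lem}

\begin{proof}
Let $x\le\eta n$. The variable $Y_x(u)$ is stochastically dominated by its steady-state version $Y$. By the Pollaczek--Khinchine formulas, \eqref{global} and \eqref{eta},
\[
\E Y=\frac{\E[V_1^2;V_1\le x]}{2g_n(x)}\le Cx,\qquad
\E Y^2=2(\E Y)^2+\frac{\E[V_1^3;V_1\le x]}{3g_n(x)}\le Cx^2.
\]
So \eqref{comparison} gives $\E W_x(u)^2\le Cx^2$ for all $u$.

Let $Q_x^+(u)$ count the jobs with remaining size greater than $x$. It is at most $2\int_x^{\eta n}W_y(u)y^{-2}dy$ plus the number of arrivals so far that exceed $\eta n/2$. Hence
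\[
\E Q_x^+(u)\le C(1+\log(n/x)),\qquad u\le tb_n.
\]

Every job larger than $x$ that has arrived by time $u$ is either counted in $Q_x^+(u)$ or has made $W_x$ jump from $0$ to $x$. Writing $a_i$ for the arrival times and following the changes in $W_x^2$, we obtain
\begin{multline*}
W_x(u)^2+x^2Q_x^+(u)+2\int_0^uW_x(s)\,ds\\
=\sum_{a_i\le u}\Big(2W_x(a_i-)V_i1_{\{V_i\le x\}}+(V_i\wedge x)^2\Big).
\end{multline*}
Let $M_x(u)$ be the sum on the right minus its compensator. Its jumps are at most $(2W_x(a_i-)+x)(V_i\wedge x)$, so $\E M_x(u)^2\le C\lambda_nux^2h(x)$. At $u=sb_n$ the identity rearranges to
\[
\Theta_x(s)=\frac{w_n(x)}{Nh(x)}\Big(M_x(u)-W_x(u)^2-x^2Q_x^+(u)\Big).
\]

By Potter's bounds \cite{BGT}, $N\bar F(x)\ge cn/\max\{x,1\}$ for $x\le n$. Put $e_n(x)=((x+x^{-1})/n)^{1/4}$. For $s\le t$, the estimates above give
\[
\E|\Theta_x(s)|\le Cw_n(x)\left(\frac1{\sqrt{N\bar F(x)}}+\frac{1+\log(n/x)}{N\bar F(x)}\right)\le Cw_n(x)e_n(x)^2.
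\]
The function $\Theta_x(s)+sw_n(x)$ is nondecreasing. So for every integer $m\ge1$,
\[
\sup_{s\le t}|\Theta_x(s)|\le\sum_{i=1}^m|\Theta_x(it/m)|+\frac{tw_n(x)}m.
\]
Choosing $m=\lceil1/e_n(x)\rceil$ yields
\[
\E\sup_{s\le t}|\Theta_x(s)|\le Cw_n(x)\big(e_n(x)+e_n(x)^2\big).
\]
Finally, $w_n(x)/x^2\le C(1\wedge x^{-1})$. The integral over $(0,1]$ therefore tends to zero, and the integral over $[1,\eps n]$ is at most $C\eps^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}(ii)]
Take Poisson arrivals, and let $Z^n(t)=\int_0^t(Q^{(n)}(sb_n)-c_n)\,ds$. Let $Z_\eps$ be the integral in the definition of $Z$. Let $Z_\eps^n$ be the same expression with $L_j^{(n)}(sb_n)/n$ in place of $L_j^*(s)$.

The map $(l_j)\mapsto\sum_j(1\wedge|l_j|/\eps)$ is Lipschitz on $\ell^1$. Hence $Z_\eps^n\Rightarrow Z_\eps$ locally uniformly, jointly with (i) and for any finitely many values of $\eps$. By \eqref{integral} with $a=\eps n$,
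\[
Z^n(s)-Z_\eps^n(s)=\int_0^{\eps n}\frac{\Theta_x(s)}{x^2}\,dx
+s\left(\int_0^{\eps n}\frac{w_n(x)}{x^2}\,dx-c_n+\mu\log\frac1\eps\right).
\]
Lemmas \ref{lem:mean} and \ref{lem:average} now give
\[
\limsup_{n\to\infty}\E\sup_{s\le t}|Z^n(s)-Z_\eps^n(s)|\le C\big(\eps^{1/4}+\eps^{\nu-1}\big).
\]
By the triangle inequality and Fatou's lemma, $\E\sup_{s\le t}|Z_\eps(s)-Z_{\eps'}(s)|\to0$ as $\eps,\eps'\downarrow0$. So $Z$ exists. A further application of \cite[Theorem 3.2]{Billingsley} gives $Z^n\Rightarrow Z$, jointly with (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP}
{\sc Banerjee, S., Budhiraja, A., and Puha, A.~L.}
Heavy traffic scaling limits for shortest remaining processing time queues with heavy tailed processing time distributions.
{\em Ann. Appl. Probab. 32} (2022), 2587--2651.

\bibitem{BansalGamarnik}
{\sc Bansal, N., and Gamarnik, D.}
Handling load with less stress.
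{\em Queueing Syst. 54} (2006), 45--54.

\bibitem{Billingsley}
{\sc Billingsley, P.}
{\em Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{BGT}
{\sc Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L.}
{\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{Boxma}
{\sc Boxma, O.~J.}
On the longest service time in a busy period of the $M/G/1$ queue.
{\em Stochastic Process. Appl. 8} (1978), 93--100.

\bibitem{Bryc}
{\sc Bryc, W.}
A remark on the connection between the large deviation principle and the central limit theorem.
{\em Statist. Probab. Lett. 18} (1993), 253--256.

\bibitem{GKP}
{\sc Gromoll, H.~C., Kruk, {\L}., and Puha, A.~L.}
Diffusion limits for shortest remaining processing time queues.
{\em Stoch. Syst. 1} (2011), 1--16.

\bibitem{GTZ}
{\sc Gromoll, H.~C., Terwilliger, B., and Zwart, B.}
Heavy traffic limit for a tandem queue with identical service times.
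{\em Queueing Syst. 89} (2018); arXiv preprint, February 2017.

\bibitem{GTZ2}
{\sc Gromoll, H.~C., Terwilliger, B., and Zwart, B.}
Heavy traffic limit for the workload plateau process in a tandem queue with identical service times.
{\em Stochastic Process. Appl. 130} (2020).

\bibitem{JiPuha}
{\sc Ji, C., and Puha, A.~L.}
Heavy traffic scaling limits for shortest remaining processing time queues with light tailed processing time distributions.
{\em Queueing Syst. 109} (2025).

\bibitem{LastPenrose}
{\sc Last, G., and Penrose, M.}
{\em Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LWZ}
{\sc Lin, M., Wierman, A., and Zwart, B.}
Heavy-traffic analysis of mean response time under shortest remaining processing time.
{\em Performance Evaluation 68} (2011), 955--966.

\bibitem{Moore}
{\sc Moore, J.~M.}
An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs.
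{\em Management Sci. 15} (1968), 102--109.

\bibitem{Puha}
{\sc Puha, A.~L.}
Diffusion limits for shortest remaining processing time queues under nonstandard spatial scaling.
{\em Ann. Appl. Probab. 25} (2015), 3381--3404.

\bibitem{Schassberger}
{\sc Schassberger, R.}
The steady-state appearance of the $M/G/1$ queue under the discipline of shortest remaining processing time.
{\em Adv. in Appl. Probab. 22} (1990), 456--479.

\bibitem{Schrage}
{\sc Schrage, L.}
A proof of the optimality of the shortest remaining processing time discipline.
{\em Oper. Res. 16} (1968), 687--690.

\bibitem{SchrageMiller}
{\sc Schrage, L.~E., and Miller, L.~W.}
The queue $M/G/1$ with the shortest remaining processing time discipline.
{\em Oper. Res. 14} (1966), 670--684.

\bibitem{SGH}
{\sc Scully, Z., Grosof, I., and Harchol-Balter, M.}
The Gittins policy is nearly optimal in the $M/G/k$ under extremely general conditions.
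{\em Proc. ACM Meas. Anal. Comput. Syst. 4}, 3 (2020).

\bibitem{Whitt}
{\sc Whitt, W.}
{\em Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
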